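\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\def\P{\mathbb P}
\def\E{\mathbb E\,}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\TT{\mathcal T}
\def\II{\mathcal I}
\def\FF{\mathcal F}
\def\NN{\mathcal N}
\def\CC{\mathfrak C}
\def\bY{\mathbf Y}
\def\ev{\mathbf e}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tr}}}

\title{Spectral criteria for small deviations of sums of stationary Gaussian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
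\maketitle

\begin{abstract}
We study partial sums of a stationary Gaussian sequence attracted to fractional Brownian motion (FBM). For each small deviation boundary tending to infinity, we give a necessary and sufficient condition for the sums to have the same logarithmic small deviation asymptotics as FBM. The condition is that the mean periodogram, divided by the fractional spectral density, tends to one in measure on the frequency scale set by the boundary. The exponent is of smaller order than for FBM exactly when this ratio tends to zero. These criteria replace a sufficient condition and a counterexample of Aurzada and Lifshits. The main step is an exponential gain in the Gaussian correlation inequality. For constant boundaries, the method shows that the exponent is strictly monotone in the absolutely continuous part of the spectral measure.
\end{abstract}

\section{Introduction and main results}

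\subsection{Introduction}

Small deviation estimates measure how unlikely a process is to remain in a strip much narrower than its typical range. They underlie Chung type laws of the iterated logarithm and are closely tied to metric entropy, see \cite{LS}. Such events are too rare to be controlled by weak convergence, so an approximating process need not inherit the small deviation rate of its limit. In this paper we determine exactly when Gaussian partial sums inherit the rate of FBM.

Let $W$ be FBM with Hurst parameter $H\in(0,1)$, the centered Gaussian process with $W(0)=0$ and $\E(W(t)-W(s))^2=|t-s|^{2H}$. By \cite{LL} and self-similarity, there is $\kappa_H\in(0,\infty)$ such that for every $a>0$
\begin{equation}\label{fbm}
 \ln\P\{\sup_{0\le t\le T}|W(t)|\le a\}\sim-\kappa_H\,a^{-1/H}\,T,\qquad T\to\infty .
\end{equation}
Let $(\xi_j)$ be a real centered stationary Gaussian sequence with spectral measure $\mu(\dd u)=p(u)\dd u+\mu_s(\dd u)$ on $[-\pi,\pi)$, where $\mu_s$ is singular. Put $S_n:=\xi_1+\dots+\xi_n$. Except when discussing constant boundaries, we assume that
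\begin{equation}\label{var}
 v(n):=\E S_n^2\sim n^{2H}\ell(1/n)
\end{equation}
with $\ell$ slowly varying at zero. Then $(S_{\lfloor nt\rfloor}/\sqrt{v(n)})_{t\ge0}$ converges weakly to $W$ in the Skorokhod space \cite{Taq}.

Call a boundary $(f_N)$ \emph{admissible} if $f_N\to\infty$ and $f_N^2/v(N)\to0$. Its time scale $d_N\to\infty$ is defined, up to asymptotic equivalence, by $d_N^{2H}\ell(1/d_N)\sim f_N^2$, and it satisfies $N/d_N\to\infty$. We are interested in
\[
 P_N:=\P\{\max_{1\le n\le N}|S_n|\le f_N\}.
\]
Aurzada and Lifshits \cite[Theorem 1]{AL}, who write $[f_NL(f_N)]^{1/H}$ for $d_N$, proved that for every admissible boundary
\begin{equation}\label{lower}
 \liminf_{N\to\infty}\frac{\ln P_N}{N/d_N}\ge-\kappa_H .
\end{equation}
They obtained the matching upper bound \cite[Theorem 3]{AL} under the assumption
\begin{equation}\label{AL}
 p(u)\sim p_*(u):=m_H\,\ell(u)\,u^{1-2H},\quad u\searrow0,
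\end{equation}
where $m_H:=\Gamma(2H+1)\sin(\pi H)/2\pi$. They also constructed partly discrete spectral measures for which the ratio in \eqref{lower} tends to zero along a subsequence \cite[Theorem 2]{AL}. We give necessary and sufficient conditions for each of the two extreme values, $-\kappa_H$ and $0$.

A few other works are relevant. Independent summands were treated by Mogul'ski\u{\i} \cite{Mo}. For stationary Gaussian processes in a strip of fixed width, Feldheim, Feldheim and Mukherjee \cite{FFM} showed that the exponent is positive exactly when the spectral measure has an absolutely continuous part, and that the singular part does not affect it. Our proof of necessity requires a lower bound for the slack in Royen's correlation inequality \cite{Ro,LM}. An additive bound for two sets is proved in \cite{DNS}, and the equality case is described in \cite{NT}. Here we need a factor that grows exponentially with the length of the time interval. We extract it from the determinant identity in Royen's proof.

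The results are stated in Sections \ref{s:infty} and \ref{s:const}. Section \ref{s:main} proves the main theorem, and Sections \ref{s:cor}--\ref{s:constproof} prove the remaining statements.

\subsection{Boundaries tending to infinity}\label{s:infty}

The probability $P_N$ depends only on the first $N$ covariances. These are encoded in the mean periodogram, that is, the Fej\'er mean of $\mu$:
\[
 p_N(u):=\frac1{2\pi N}\,\E\Big|\sum_{j=1}^N\xi_je^{iju}\Big|^2 .
\]
We compare it with $p_*$ at frequencies of order $1/d_N$ by setting
\[
 q_N(x):=\frac{p_N(x/d_N)}{p_*(x/d_N)},\qquad x>0 .
\]
Convergence \emph{in measure} will mean convergence in Lebesgue measure on each compact subset of $(0,\infty)$.

\begin{thm}\label{t:main}
Assume \eqref{var} and let $(f_N)$ be admissible. Then
\begin{equation}\label{sharp}
 \ln P_N\sim-\kappa_H\,N/d_N
\end{equation}
if and only if $q_N\to1$ in measure. The same equivalence holds along any subsequence of $N$.
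\end{thm}

If \eqref{sharp} is required for all boundaries at once, the criterion can be stated in terms of $p$. The limit in \eqref{AL} has to be replaced by an approximate limit.

\begin{cor}\label{c:all}
Assume \eqref{var}. Then \eqref{sharp} holds for every admissible $(f_N)$ if and only if, for every $\eps>0$,
\begin{equation}\label{ap}
 \lim_{a\searrow0}\frac1a\,\mathrm{Leb}\Big\{u\in(0,a):\Big|\frac{p(u)}{p_*(u)}-1\Big|>\eps\Big\}=0 .
\end{equation}
\end{cor}

When \eqref{ap} fails, Theorem \ref{t:main} identifies the boundaries for which \eqref{sharp} survives. There can be a sharp transition even for a density bounded away from zero and infinity.

\begin{example}\label{ex}
Let $\mu(\dd u)=\frac1{2\pi}\big(1+\frac12\cos\frac1u\big)\dd u$. Then $v(n)\sim n$, and for admissible $(f_N)$ the Brownian asymptotics $\ln P_N\sim-\frac{\pi^2}8Nf_N^{-2}$ holds if and only if $f_N/N^{1/4}\to\infty$.
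\end{example}

The other extreme is governed by the same function.

\begin{thm}\label{t:zero}
Assume \eqref{var} and let $(f_N)$ be admissible. Then $\ln P_N=o(N/d_N)$ if and only if $q_N\to0$ in measure. The same equivalence holds along any subsequence of $N$.
\end{thm}

Together with \eqref{lower}, this shows that $-\ln P_N$ is of exact order $N/d_N$ if and only if no subsequence of $(q_N)$ tends to zero in measure.

\begin{rem}
In \cite[Theorem 3]{AL}, condition \eqref{var} is regarded as a consequence of \eqref{AL}. This is correct when $\mu_s=0$, but some restriction on $\mu_s$ is needed. An atom at zero leaves \eqref{AL} intact and forces $P_N\le Cf_N/N$, which contradicts \eqref{sharp} if $N/d_N=o(\ln N)$. We therefore keep \eqref{var} as a standing assumption.
\end{rem}

\subsection{Constant boundary}\label{s:const}

Now let $\mu$ be any spectral measure. By \cite[Theorem 6]{AL} and its proof, the limit
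\[
 \CC_\mu(f):=\lim_{N\to\infty}\frac1N\ln\P\{\max_{1\le n\le N}|S_n|\le f\}\in(-\infty,0]
\]
exists and is continuous in $f>0$.

\begin{thm}\label{t:const}
Let $\mu,\nu$ be spectral measures and $f>0$. If $\nu$ is singular, then $\CC_{\mu+\nu}(f)=\CC_\mu(f)$. Otherwise $\CC_{\mu+\nu}(f)<\CC_\mu(f)$.
\end{thm}

The first assertion is the analog for sums of \cite[Theorem 3]{FFM}. The second proves the conjecture in \cite[Remark 4]{FFM} for ball exponents in discrete time. Indeed, if $(Y_j)$ is a centered stationary Gaussian sequence and $\xi_j=Y_j-Y_{j-1}$, then $S_n=Y_n-Y_0$. The correlation inequality and the continuity of $\CC_\mu$ then give $N^{-1}\ln\P\{\max_{n\le N}|Y_n|\le f\}\to\CC_\mu(f)$. We do not address the parts of that conjecture concerning continuous time or persistence.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Preliminaries}

Throughout, $N$ may be restricted to any infinite set. The letter $C$ denotes constants independent of $N$, and $\NN$ is a standard normal variable. Inequalities between matrices refer to the positive semidefinite order. We write $\tn{\cdot}$ for the trace norm and $\|\cdot\|_1$ for the $L_1$ or total variation norm.

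We use the following classical results.
\begin{itemize}
\item The correlation inequality \cite{Ro,LM}: a centered Gaussian measure $\gamma$ satisfies $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for closed symmetric convex sets $A,B$.
\item Anderson's inequality: the measure of such a set does not increase if the set is shifted or the covariance is increased.
\item Pr\'ekopa's theorem \cite{Pr}: marginals of log-concave functions are log-concave.
\item The Powers--St{\o}rmer inequality \cite{PS}: $\tr(A^{1/2}-B^{1/2})^2\le\tn{A-B}$ for $A,B\ge0$.
\item The Fej\'er--Lebesgue theorem \cite[Chapter III]{Zy}: the Fej\'er means of a finite measure converge a.e.\ to the density of its absolutely continuous part.
\end{itemize}
For centered random vectors $V,V'$, the identity $VV^\top-V'V'^\top=(V-V')V^\top+V'(V-V')^\top$ gives
\begin{equation}\label{cov}
 \tn{\Cov V-\Cov V'}\le(\E|V-V'|^2)^{1/2}\big[(\E|V|^2)^{1/2}+(\E|V'|^2)^{1/2}\big].
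\end{equation}

The next lemma is a version of Talagrand's chaining bound \cite{Tal} in which only the average variance of the increments matters.

\begin{lem}\label{l:chain}
There is an increasing function $\omega$, with $\omega(0+)=0$ and $\omega(x)=O(\ln x)$ as $x\to\infty$, that has the following property. If $Y_0=0,Y_1,\dots,Y_n$ is a centered Gaussian vector and $\sum_k\E(Y_k-Y_{k-1})^2\le ns^2$, then
\[
 \ln\P\{\max_k|Y_k|\le\delta\}\ge-n\,\omega(s/\delta),\qquad\delta>0 .
\]
\end{lem}

\begin{proof}
At level $i\ge0$ consider the increments $Y_{j2^i}-Y_{(j-1)2^i}$, $1\le j\le n2^{-i}$. By the Cauchy--Schwarz inequality, their variances add up to at most $2^ins^2$. Each $Y_k$ is a sum of such increments, at most one per level. It thus suffices that all increments of level $i$ be bounded by $\delta2^{-i-1}$. Apply the correlation inequality, the bound $-\ln\P\{\sigma|\NN|\le1\}\le C\ln(1+\sigma^2)$, and Jensen's inequality on each level. Since $y\ln(1+a/y)$ increases in $y$, the claim follows with
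$\omega(x):=C\sum_{i\ge0}2^{-i}\ln(1+4\cdot16^ix^2)$.
\end{proof}

Replacing $d_N$ by an equivalent sequence does not affect our statements. We may thus assume that $d_N$ is an integer and that each fixed positive integer divides $d_N$ for large $N$. Write
\[
 d:=d_N,\qquad f:=f_N,\qquad T:=N/d,\qquad X(t):=S_{\lfloor td\rfloor}/f ,
\]
so that $X$ converges weakly to $W$. The mesh $h$ will always be the reciprocal of a positive integer, and $n:=\lfloor T/h\rfloor$. Let
\[
 P_N(h,a):=\P\{\max_{j\le n}|X(jh)|\le a\},\qquad
 \chi(h,\delta):=-\frac1h\ln\P\{\sup_{[0,h]}|W|<\delta\}.
\]
By self-similarity and the Gaussian tail of the supremum, $\chi(h,\delta)\to0$ as $h\to0$. Applying the correlation inequality to the oscillations between grid points, and then stationarity and weak convergence, we get for $0<\delta<1$
\begin{equation}\label{disc}
 P_N(h,1)\ge P_N\ge P_N(h,1-\delta)\,e^{-(\chi(h,\delta)+o(1))T}.
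\end{equation}

\subsection{From the periodogram to covariance matrices}\label{s:spec}

Let $F(y):=2\sin^2(y/2)/(\pi y^2)$ and $F_a(y):=aF(ay)$. The Fourier transform of $F_a$ is $(1-|s|/a)_+$. Extend $\mu$ periodically to $\R$, and let $\rho_N$ be the image of $(d/f)^2\mu$ under $u\mapsto d\cdot u$. The identity $\sum_k4(u+2\pi k)^{-2}=\sin^{-2}(u/2)$ gives $p_N=F_N*\mu$, whence
\[
 r_N(x):=df^{-2}p_N(x/d)=(F_T*\rho_N)(x).
\]
Put $r(x):=m_H|x|^{1-2H}$. The functions $r_N$ and $r$ are even, and $q_N=(1+o(1))r_N/r$ uniformly on compact subsets of $(0,\infty)$.

Let $\Gamma_N$ and $\Gamma_N^*$ be the covariance matrices of the first $n$ increments of step $h$ of $X$ and of $W$, respectively. For a finite signed measure $\nu$ on $\R$ put
\[
 \TT(\nu):=\Big(\int e^{i(j-k)hx}\nu(\dd x)\Big)_{j,k\le n},
 \qquad\text{so that}\quad\tn{\TT(\nu)}\le n\|\nu\|_1 .
\]
Let $\varphi(x):=4\sin^2(hx/2)/x^2$ and $\nu_N:=\varphi\rho_N$. The same identity and the spectral representation of FBM give
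\[
 \Gamma_N=\TT(\nu_N),\qquad\Gamma_N^*=\TT(\varphi r).
\]
With $\ev_x:=n^{-1/2}(e^{ijhx})_{j\le n}$ we also have
\[
 G[\nu](x):=\sum_{k\in\Z}(F_{nh}*\nu)(x+2\pi k/h)=\frac h{2\pi}\langle\TT(\nu)\ev_x,\ev_x\rangle .
\]
For each $x$, the vectors $\ev_{x+2\pi k/(nh)}$, $0\le k<n$, form an orthonormal basis. Applying Jensen's inequality to the diagonal entries in this basis and integrating over $x$, we obtain
\begin{align}
 \int_{-\pi/h}^{\pi/h}|G[\nu]|&\le\frac1n\tn{\TT(\nu)},\label{diag1}\\
 \frac1n\tr\min(\TT(\nu),1)&\le\int_{-\pi/h}^{\pi/h}\min(G[\nu],1)\qquad\text{if }\nu\ge0 .\label{diag2}
\end{align}
In \eqref{diag2} the minimum is applied to the eigenvalues.

We need three estimates. The first is
\begin{equation}\label{tight}
 \rho_N[-R,R]\le CR^{2-H},\qquad\int_{|x|\ge R}x^{-2}\rho_N(\dd x)\le CR^{-H},\qquad R\ge1 .
\end{equation}
For $R\le d$, take $k=\lfloor d/R\rfloor$ and use $\mu[-1/k,1/k]\le2v(k)/k^2$ together with the regular variation bound $v(k)/v(d)\le C(k/d)^H$. For $R>d$, periodicity gives $\rho_N[-R,R]\le CRd/f^2\le CRd^{1-H}$. This proves the first inequality, and the second follows by dyadic summation. Both also hold for $r(x)\dd x$.

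Secondly, $g_N:=F_{nh}*\nu_N$ satisfies
\begin{equation}\label{comm}
 \int_{-R}^R|g_N-\varphi r_N|\to0\qquad\text{for every }R\ge1 .
\end{equation}
Indeed, $\|F_{nh}-F_T\|_1\to0$, so the integral is at most
\[
 o(1)+\int\rho_N(\dd y)\int_{-R}^RF_T(x-y)\,|\varphi(y)-\varphi(x)|\,\dd x .
\]
The inner integral tends to zero uniformly in $y$, and it is $O(T^{-1}y^{-2})$ for $|y|>2R$. Now \eqref{tight} gives \eqref{comm}.

Thirdly, if $R+1\le\pi/h$, then
\begin{equation}\label{alias}
 \limsup_{N\to\infty}\int_{-R}^R(G[\nu_N]-g_N)\le C(R+1)^2h^{2+H},
\end{equation}
with $C$ independent of $h$. The integral is at most $o(1)$ plus the $\nu_N$-measure of $\bigcup_{k\ne0}([-R-1,R+1]+2\pi k/h)$. On this set $|x|\ge\pi/h$ and $\varphi(x)\le h^2(R+1)^2x^{-2}$, so \eqref{tight} applies. The same estimate holds with $\varphi r$ in place of $\nu_N$.

\begin{lem}\label{l:spec}
The following are equivalent:
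\begin{itemize}
\item[(a)] $q_N\to1$ in measure;
\item[(b)] $(r-r_N)_+\to0$ in measure;
\item[(c)] $\tn{\Gamma_N-\Gamma_N^*}=o(n)$ for every $h$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (a) implies (b). Assume (b). By \eqref{comm} and dominated convergence, $\|(\varphi r-g_N)_+\|_1\to0$. Since $\int g_N=v(hd)/f^2\to h^{2H}=\int\varphi r$, we get $\|g_N-\varphi r\|_1\to0$. Hence $\lambda_N:=\nu_N-\varphi r\,\dd x$ satisfies $\|F_{nh}*\lambda_N\|_1\to0$.

Given $\eps\in(0,1)$, choose $E\in L_1(\R)$ whose Fourier transform equals $(1-|s|)^{-1}$ for $|s|\le1-\eps$, and let $E_a(y):=aE(ay)$. The matrices $\TT(\lambda_N)$ and $\TT(E_{nh}*F_{nh}*\lambda_N)$ have the same upper left corner of size $\lfloor(1-\eps)n\rfloor$. This corner therefore has trace norm $o(n)$. By \eqref{cov}, each of $\Gamma_N,\Gamma_N^*$ differs from its own corner by at most $C\sqrt\eps\,n$ in trace norm. This proves (c).

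Assume (c). Then \eqref{diag1}, \eqref{comm} and \eqref{alias} give
\[
 \limsup_{N\to\infty}\int_{-R}^R\varphi\,|r_N-r|\le C(R+1)^2h^{2+H}.
\]
Since $\varphi\ge(2h/\pi)^2$ on $[-R,R]$, letting $h\to0$ proves (a).
\end{proof}

\subsection{Proof of sufficiency}

Let $q_N\to1$ in measure, and fix $h$ and $\delta$. Realize the increments of step $h$ of $X$ and $W$ as $\Gamma_N^{1/2}\zeta$ and $(\Gamma_N^*)^{1/2}\zeta$, with the same standard Gaussian vector $\zeta$. By Lemma \ref{l:spec} and the Powers--St{\o}rmer inequality, the variances of the differences of these increments add up to $o(n)$. Lemma \ref{l:chain} yields
\[
 \P\{\max_{j\le n}|X(jh)-W(jh)|\le\delta\}=e^{-o(T)}.
\]
As in \cite{Li}, the correlation inequality absorbs such a remainder:
\[
 \P\{\max_{j\le n}|W(jh)|\le1+\delta\}\ge P_N\,e^{-o(T)} .
\]
The argument for \eqref{disc}, applied to $W$, then gives
\[
 \P\{\sup_{[0,T]}|W|\le1+2\delta\}\ge P_N\,e^{-(\chi(h,\delta)+o(1))T}.
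\]
By \eqref{fbm}, $\limsup T^{-1}\ln P_N\le-\kappa_H(1+2\delta)^{-1/H}+\chi(h,\delta)$. Let $h\to0$ and then $\delta\to0$. Together with \eqref{lower}, this proves \eqref{sharp}.

\subsection{Proof of necessity}

The bound \eqref{lower} is proved in \cite{AL} by cutting time into long blocks and separating them with the correlation inequality. We keep this scheme. We show that if condition (c) fails, the probability exceeds the product over the blocks by an exponential factor whose rate does not depend on the block length.

\subsubsection{The contact set}\label{s:contact}

Let $(Y_s)_{s\in\II}$ be a centered Gaussian vector with a finite index set and covariance $\Sigma$. Let $\bY_s\in\R^3$, $s\in\II$, be formed from three independent copies of it. For an integer $\alpha\ge2$, put $U(y):=|y|^{2\alpha}$ and $w(y):=2\alpha|y|^{2\alpha-2}$. For $J\subset\II$ define
\[
 Z(\Sigma):=\E e^{-\sum_sU(Y_s)},\qquad
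 z_J(\Sigma):=\E\Big[e^{-\sum_sU(\bY_s)}\prod_{s\in J}w(\bY_s)\Big].
\]
Note that $Z(\Sigma)\to\P\{\max_s|Y_s|\le1\}$ as $\alpha\to\infty$. We write $\Sigma_J$ for a principal submatrix, with $\det\Sigma_\emptyset=1$. Parts (i) and (ii) below restate Royen's computation \cite{Ro,LM} in probabilistic terms.

\begin{lem}\label{l:royen}
Let $\Sigma$ be positive definite.
\begin{itemize}
\item[(i)] The weights $\det\Sigma_J\,z_J(\Sigma)/Z(\Sigma)$ define a probability law $\Q$ of a random set $J\subset\II$. We write $\Q[\,\cdot\,]$ for its expectation.
\item[(ii)] For an affine family $\Sigma_t$ of positive definite matrices, with laws $\Q_t$,
\[
 \frac{\dd}{\dd t}\ln Z(\Sigma_t)=-\frac12\,\Q_t\big[\partial_t\ln\det\Sigma_{t,J}\big].
\]
\item[(iii)] The function $\Psi(a):=\ln\E\exp(-\sum_saU(Y_s/a))$ is concave on $(0,\infty)$, and $\Psi'(1)=(1-\frac1{2\alpha})\Q[|J|]$. Consequently,
\[
 \Q[|J|]\le-3\ln\P\{\max_s|Y_s|\le1/4\}+3|\II|\,4^{-\alpha}.
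\]
\end{itemize}
\end{lem}

\begin{proof}
For bounded $C^1$ functions $g_s$ on $[0,\infty)$ with bounded derivatives, consider more generally
\[
 Z=\E\prod_sg_s(Y_s^2),\qquad
 z_J=\E\prod_{s\in J}\big(-2g_s'(|\bY_s|^2)\big)\prod_{s\notin J}g_s(|\bY_s|^2).
\]
If $g_s(x)=e^{-\lambda_sx}$ with $\lambda_s\ge0$, then $Z=\Delta^{-1/2}$ and $z_J=\Delta^{-3/2}\prod_{s\in J}2\lambda_s$, where
\[
 \Delta=\det(I+2\,\mathrm{diag}(\lambda_s)\,\Sigma)=\sum_J\det\Sigma_J\prod_{s\in J}2\lambda_s .
\]
In this case, therefore,
\[
 Z=\sum_J\det\Sigma_J\,z_J,\qquad
 Z(\Sigma_t)\Big|_{t_1}^{t_2}=-\frac12\int_{t_1}^{t_2}\sum_J(\partial_t\det\Sigma_{t,J})\,z_J(\Sigma_t)\,\dd t .
\]
Both identities are linear in each $g_s$ and stable under uniform convergence of $g_s$ and $g_s'$. Now $e^{-x^\alpha}=\tilde g(e^{-x})$ with $\tilde g\in C^1[0,1]$. Approximating $\tilde g$ by polynomials in $C^1[0,1]$ proves (i) and (ii).

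The function $(a,y)\mapsto aU(y/a)$ is convex, so $\Psi$ is concave by Pr\'ekopa's theorem. Since $\Psi(a)=\ln Z(a^{1/\alpha-2}\Sigma)$, the formula for $\Psi'(1)$ follows from (ii) with $\Sigma_t=t\Sigma$. Finally, $\Psi'(1)\le-2\Psi(1/2)$, and we bound $\Psi(1/2)$ from below by restricting the expectation to $\{\max_s|Y_s|\le1/4\}$.
\end{proof}

For large $\alpha$, the function $we^{-U}$ concentrates near the unit sphere. One may thus think of $J$ as the set of times at which $\bY$ touches that sphere.

\subsubsection{Independent points in the contact set}

The next lemma shows that $J$ contains an independently thinned set of points. Its last step is the sequential coupling familiar from percolation theory.

\begin{lem}\label{l:insert}
Let $\Sigma$ be positive definite and $0<\sigma\le1$. Let $A_j\subset A_j^+\subset\II$, with the sets $A_j^+$ disjoint. Let $\phi_j:\II\to[0,1]$ vanish outside $A_j$ and have maximum $1$. Assume that $\Sigma\ge\sigma^2\sum_j\phi_j\phi_j^\top$ and that, for $s,s'\in A_j$,
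\[
 \Var(Y_s\mid Y_u,\ u\notin A_j^+)\ge\sigma^2,\qquad\Var(Y_s-Y_{s'})\le2 .
\]
Then $J$ can be coupled with a random set of indices $\FF$, random points $\tau_j\in A_j$ and variables $\theta_j\in\{0,1\}$ so that
\begin{itemize}
\item the $\theta_j$ are i.i.d.\ and independent of $(\FF,(\tau_j))$, and their mean $c>0$ depends only on $\sigma$;
\item if $j\notin\FF$, then $J\cap A_j^+\ne\emptyset$;
\item if $j\in\FF$ and $\theta_j=1$, then $\tau_j\in J$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\bY=\mathbf R+\sigma\sum_j\zeta_j\phi_j$, where $\mathbf R$ and the $\zeta_j$ are independent and each $\zeta_j$ has the standard Gaussian law $\gamma_3$ on $\R^3$. Extend $\Q$ to $(J,\mathbf R,(\zeta_j))$ by using the density
\[
 Z(\Sigma)^{-1}\det\Sigma_J\;e^{-\sum_sU(\bY_s)}\prod_{s\in J}w(\bY_s).
\]
Let $\FF$ be the set of those $j$ for which $J\cap A_j^+$ is either empty or a single point of $A_j$. For $s\in A_j$ and $z\in\R^3$ put
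\[
 y_s:=\mathbf R_s+\sigma\phi_j(s)z,\qquad
 \Phi(z):=\sum_{s\in A_j}U(y_s),\qquad
 a_j(s):=\frac{\int w(y_s)e^{-\Phi}\dd\gamma_3}{\int e^{-\Phi}\dd\gamma_3}.
\]
We claim that, whatever the value of $\mathbf R$,
\begin{equation}\label{odds}
 a_j:=\sum_{s\in A_j}a_j(s)\ge c_1(\sigma)>0 .
\end{equation}

Let $\Omega:=\sum_{s\in A_j}w(y_s)$ and $g:=(e^{-\Phi}-e^{-1})_+$. If $\Phi\le1/2$, then $e^{-\Phi}\le3g$. If $\Phi>1/2$, then $\Omega\ge1$, because either some $|y_s|\ge1$ or $\Omega\ge2\alpha\Phi$. Hence
\[
 e^{-\Phi}\le3g+\Omega e^{-\Phi}.
\]
On the support of $g$ all $|y_s|\le1$. So $|\nabla g|\le\Omega e^{-\Phi}$ a.e., and the support lies in a ball of radius $1/\sigma$, since $\max\phi_j=1$. Restrict $g$ to a line parallel to the first axis. After a reflection if necessary, it vanishes on $(-\infty,-1/\sigma]$, and so
\[
 \int g\,\dd\gamma_1\le\int_{-1/\sigma}^\infty|g'(y)|\,\gamma_1[y,\infty)\,\dd y\le C_\sigma\int|g'|\,\dd\gamma_1 .
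\]
Here $\gamma_1$ is the standard normal law, whose Mills ratio is bounded on $[-1/\sigma,\infty)$. Integrating over the lines, we get $\int e^{-\Phi}\dd\gamma_3\le(3C_\sigma+1)\int\Omega e^{-\Phi}\dd\gamma_3$, which is \eqref{odds}.

Now condition on $\mathbf R$, $\FF$ and $J\setminus\bigcup_{j\in\FF}A_j$. Fix $j\in\FF$, and condition in addition on $J':=J\setminus A_j$. The odds of $J\cap A_j=\{s\}$ against $J\cap A_j=\emptyset$ equal $\lambda_sa_j(s)$, where
\[
 \lambda_s=\frac{\det\Sigma_{J'\cup\{s\}}}{\det\Sigma_{J'}}=\Var(Y_s\mid Y_u,\ u\in J').
\]
As $J'$ misses $A_j^+$, we have $\lambda_s\ge\sigma^2$. Moreover $|\lambda_s^{1/2}-\lambda_{s'}^{1/2}|\le\sqrt2$, so $\lambda_{s'}\le6\sigma^{-2}\lambda_s$. The conditional probability of $J\cap A_j=\{s\}$ is therefore
\[
 \frac{\lambda_sa_j(s)}{1+\sum_{s'}\lambda_{s'}a_j(s')}\ge c\,\pi_j(s),
 \qquad\pi_j(s):=\frac{a_j(s)}{a_j},\quad c:=\frac{\sigma^2}{6+1/c_1}.
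\]

The law $\pi_j$ depends only on $\mathbf R$. Hence, if the sets $J\cap A_j$, $j\in\FF$, are generated one after another, the law of each one given its predecessors has the form $c\pi_j+(1-c)\pi_j'$ with a probability law $\pi_j'$. For all $j$, draw independently a point $\tau_j$ with law $\pi_j$ and a Bernoulli variable $\theta_j$ with mean $c$. For $j\in\FF$, let $J\cap A_j=\{\tau_j\}$ if $\theta_j=1$, and draw it from $\pi_j'$ otherwise. This is the required coupling.
\end{proof}

\subsubsection{Two properties of FBM}

\begin{lem}\label{l:fbm}
(i) If $\phi$ is smooth with compact support in $(0,1)$, then for all finite linear combinations
\[
 \sum_{j\in\Z}\Big(\sum_sc_s\phi(s-j)\Big)^2\le C_\phi\Var\Big(\sum_sc_sW(s)\Big).
\]
(ii) For every $\eps>0$ there is $\Lambda$ with the following property. The covariance matrix of the increments of $W$ over any $m$ non-overlapping intervals of length at most $2$ is bounded by $\Lambda I+E$, where $E\ge0$ and $\tr E\le\eps m$.
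\end{lem}

\begin{proof}
(i) Let $\psi=\sum_jb_j\phi(\cdot-j)$ be a finite sum. As $\psi(0)=0$, we have $\psi(s)=\frac1{2\pi}\int(e^{isx}-1)\hat\psi(x)\dd x$. The variance in (i) equals $m_H\int|\sum_sc_s(e^{isx}-1)|^2|x|^{-1-2H}\dd x$. By the Cauchy--Schwarz inequality, $(\sum_sc_s\psi(s))^2$ is at most this variance times
\[
 C\int|\hat\psi|^2|x|^{1+2H}\dd x\le C\int(\psi^2+\psi''^2)=C_\phi\sum_jb_j^2 .
\]
Optimizing over $(b_j)$ proves (i).

(ii) For intervals $I_j$, the matrix has entries $\int\hat1_{I_j}\overline{\hat1_{I_k}}\,r\,\dd x$. Let $H\ge1/2$. The frequencies $|x|\le a$ contribute a matrix of trace at most $4m\int_{-a}^ar$. The others contribute at most $4\pi r(a)I$, by Plancherel's theorem. It remains to take $a$ small.

If $H<1/2$, increments over non-overlapping intervals are negatively correlated, while increments over nested intervals are positively correlated. So in each row the absolute values of the off-diagonal entries add up to at most the diagonal entry. We may take $\Lambda=4$ and $E=0$.
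\end{proof}

\subsubsection{The gain over independent blocks}

Suppose that $q_N$ does not tend to $1$ in measure. By Lemma \ref{l:spec}, there are $h$ and $\beta>0$ such that
\begin{equation}\label{far}
 \tn{\Gamma_N-\Gamma_N^*}\ge4\beta n
\end{equation}
along a subsequence, to which we restrict $N$.

Fix $0<\delta\le1/10$ and positive integers $M,K$. Let $\bar n:=M\lceil(n+1)/M\rceil$ and $\II:=(0,\bar n]\cap K^{-1}\Z$. The intervals $(aM,(a+1)M]$, $a=0,1,\dots$, are called blocks. Put
\[
 Y_s:=\frac{X(hs)-X(haM)}{1-2\delta},\qquad s\in\II\cap(aM,(a+1)M].
\]

\begin{prop}\label{p:gain}
There are $k,M_0\in\N$ and $c_*>0$, depending only on $H,h,\beta$, with the following property. For any $\delta\le1/10$, $M\ge M_0$ and $K\in2k\N$, and for all large $N$ satisfying \eqref{far},
\[
 \P\{\max_{s\in\II}|Y_s|\le1\}\ge e^{c_*n}\;\P\{\max_{s\in\II,\,s\le M}|Y_s|\le1\}^{\bar n/M}.
\]
\end{prop}

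\begin{proof}
In this proof $C$ and $C_0$ depend only on $H$ and $h$. Let $\Sigma$ be the covariance of $Y$ and $D$ its block diagonal part. Let $D^*$ be the covariance on $\II$ of independent copies of $W(h\,\cdot)$, one started at the left end of each block. All blocks of $D$ are equal, and they converge to $(1-2\delta)^{-2}$ times the positive definite block of $D^*$. Hence, for large $N$,
\begin{equation}\label{DD}
 \tfrac12D^*\le D\le2D^* .
\end{equation}
Put $\Sigma_t:=(1-t)D+t\Sigma$, and take $\alpha$ so large that $|\II|4^{-\alpha}\le1$.

\smallskip
\emph{Step 1: the derivative.} For $0<t<1$ let
\[
 b:=D_J^{-1/2}(\Sigma_t-D)_JD_J^{-1/2}=b_+-b_-,
\]
where $b_\pm$ are the positive and negative parts. Then $b>-I$. Also $\tr b=0$, because $D_J^{-1}$ is block diagonal. Therefore
\[
 -\partial_t\ln\det\Sigma_{t,J}=-t^{-1}\tr\big(b(I+b)^{-1}\big)=t^{-1}\tr\big(b^2(I+b)^{-1}\big)\ge\tr b_-^2 ,
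\]
and Lemma \ref{l:royen}(ii) gives
\begin{equation}\label{deriv}
 \frac{\dd}{\dd t}\ln Z(\Sigma_t)\ge\frac12\,\Q_t[\tr b_-^2]\ge0 .
\end{equation}
We fix $t\in[1/4,1/2]$ and show that $\Q_t[\tr b_-^2]$ is at least of order $n$.

\smallskip
\emph{Step 2: the cells.} By the correlation inequality, weak convergence and \eqref{fbm}, a centered Gaussian vector with covariance $\Sigma_t$ lies in $[-1/4,1/4]^{\II}$ with probability at least
\[
 \Big(\tfrac12\P\{\sup_{[0,hM]}|W|<1/5\}\Big)^{\bar n/M}\ge e^{-Cn}.
\]
By Lemma \ref{l:royen}(iii), $\Q_t[|J|]\le C_0n$. For an offset $i\in\{1,\dots,k\}$ and $1\le j\le\bar n$, put $x_j:=j-1+(i-\frac12)/k\in\II$ and
\[
 A_j:=\{s\in\II:|s-x_j|\le\tfrac1{4k}\},\qquad A_j^+:=\{s\in\II:|s-x_j|<\tfrac1{2k}\}.
\]
Different offsets give disjoint sets. We may thus choose $i$ such that
\begin{equation}\label{few}
 \Q_t\Big[\sum_j|J\cap A_j^+|\Big]\le C_0n/k .
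\end{equation}

The assumptions of Lemma \ref{l:insert} hold for $\Sigma_t$, with $\sigma$ depending only on $H,h,k$. Indeed, $\Sigma_t\ge D^*/4$. Apply Lemma \ref{l:fbm}(i) in each block to a smooth bump with values in $[0,1]$ that equals $1$ at $x_1$ and vanishes for $|s-x_1|\ge\frac1{4k}$. Its translates satisfy $\Sigma_t\ge\sigma^2\sum_j\phi_j\phi_j^\top$. A wider bump gives $\Sigma_t\ge\sigma^2\phi_j^+(\phi_j^+)^\top$, where $\phi_j^+$ equals $1$ on $A_j$ and $0$ outside $A_j^+$. This implies the bound on conditional variances. The bound on increments follows from \eqref{DD}.

Let $\FF,\tau_j,\theta_j$ and $c$ be given by Lemma \ref{l:insert}. We keep the symbol $\Q_t$ for the coupling.

\smallskip
\emph{Step 3: correlations between the blocks.} For a matrix $A$ indexed by $\{1,\dots,n\}$, let $\off A$ be obtained by erasing its diagonal blocks. Then $\tn{\off A}\le2\tn A$.

Choose an integer $m$ with $\|\varphi r-F_{mh}*(\varphi r)\|_1\le\beta/8$. The matrix $\TT(F_{mh}*(\varphi r))$ has bandwidth $m$ and entries bounded by $1$. Hence $\tn{\off\Gamma_N^*}\le\beta n/4+2m^2n/M$. The block diagonal part of $\Gamma_N-\Gamma_N^*$ has trace norm $o(n)$, since $M$ is fixed. If $M_0$ is large, \eqref{far} thus yields
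\begin{equation}\label{offG}
 \tn{\off\Gamma_N}\ge3\beta n .
\end{equation}

Call $j\le n$ good if $j$ and $j+1$ belong to $\FF$ and to the same block. Define
\[
 V_j:=(Y_{\tau_{j+1}}-Y_{\tau_j})\,1_{\{j\text{ good}\}},\qquad
 V_j^0:=\frac{X(hx_{j+1})-X(hx_j)}{1-2\delta},\qquad j\le n .
\]
Below, $\E$ and $\Cov$ refer to the original process $X$, with all variables of the coupling frozen. By stationarity, $\Cov V^0=(1-2\delta)^{-2}\Gamma_N$. All $V_j$ and $V_j^0$ have variance at most $C$. For good $j$, \eqref{DD} gives $\E(V_j-V_j^0)^2\le Ck^{-2H}$. By \eqref{few}, the expected number of other indices is at most $2C_0n/k+n/M$. So \eqref{cov} implies
\[
 \Q_t\big[\tn{\Cov V-\Cov V^0}\big]\le Cn\,(k^{-2H}+k^{-1}+M^{-1})^{1/2}.
\]
We now fix $k$, and increase $M_0$, so that the right side is at most $\beta n$. This also fixes $\sigma$ and $c$. By \eqref{offG}, the matrix $B:=\off\Cov V$ satisfies $\Q_t[\tn B]\ge\beta n$.

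Let $\Theta:=\mathrm{diag}(\theta_j\theta_{j+1})_{j\le n}$. If $B_{jj'}\ne0$, then $j,j+1,j',j'+1$ are distinct. The conditional mean of $\Theta B\Theta$ given $\FF$ and $(\tau_j)$ is therefore $c^4B$. By convexity of the norm,
\begin{equation}\label{thin}
 \Q_t\big[\tn{\Theta B\Theta}\big]\ge c^4\beta n .
\end{equation}

\smallskip
\emph{Step 4: back to the determinant.} The vector $\Theta V$ involves only coordinates in $J$. Write $\Theta V=\Pi Y_J$ and $\Xi:=\Pi D_J^{1/2}$. Each row of $\Pi$ is supported in one block, so
\[
 \Xi b\,\Xi^\top=\Pi(\Sigma_t-D)_J\Pi^\top=t\,\Theta B\Theta .
\]
This matrix has trace zero, and hence
\[
 t\tn{\Theta B\Theta}\le\tr(\Xi b_+\Xi^\top)+\tr(\Xi b_-\Xi^\top)=2\tr(\Xi^\top\Xi\,b_-).
\]
Let $\eps:=c^4\beta/16$. Apply \eqref{DD} and, in each block, Lemma \ref{l:fbm}(ii) to the intervals $[\tau_j,\tau_{j+1}]$. We get $\Xi\Xi^\top=\Pi D_J\Pi^\top\le\Lambda I+E$, where $E\ge0$, $\tr E\le\eps n$ and $\Lambda$ depends only on $H$ and $\eps$. Thus $\Xi^\top\Xi$ has at most $n$ nonzero eigenvalues $\lambda_l$, and $\sum_l(\lambda_l-\Lambda)_+\le\eps n$. Let $u_l$ be corresponding orthonormal eigenvectors. Since $0\le b_-\le I$,
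\[
 \tr(\Xi^\top\Xi\,b_-)=\sum_l\lambda_l\langle b_-u_l,u_l\rangle\le\eps n+\Lambda\,(n\tr b_-^2)^{1/2}.
\]
Taking expectations and using \eqref{thin} and $t\ge1/4$, we find
\[
 4\eps n\le2\eps n+2\Lambda\,(n\,\Q_t[\tr b_-^2])^{1/2},
\]
that is, $\Q_t[\tr b_-^2]\ge(\eps/\Lambda)^2n$. Integrating \eqref{deriv} gives $Z(\Sigma)\ge e^{c_*n}Z(D)$ with $c_*:=\eps^2/(8\Lambda^2)$. It remains to let $\alpha\to\infty$.
\end{proof}

\subsubsection{Conclusion}

By the correlation inequality,
\[
 P_N(h/K,1-\delta)\ge\P\{\max_{s\in\II}|Y_s|\le1\}\;\P\{\max_{a\le\bar n/M}|X(haM)|\le\delta\}.
\]
We bound the first factor by Proposition \ref{p:gain} and weak convergence, and the second by Lemma \ref{l:chain}. In view of \eqref{disc}, along our subsequence
\begin{align*}
 \liminf\frac{\ln P_N}T\ge\frac{c_*}h&+\frac1{hM}\ln\P\{\sup_{[0,hM]}|W|<1-2\delta\}\\
 &-\frac{\omega(2M^H/\delta)}{hM}-\chi(h/K,\delta).
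\end{align*}
Let $K,M\to\infty$ and then $\delta\to0$. The constant $c_*$ does not depend on these parameters, so by \eqref{fbm} the right side tends to $c_*/h-\kappa_H$. Hence \eqref{sharp} fails, and Theorem \ref{t:main} is proved.

\section{Proofs of Corollary \ref{c:all} and Example \ref{ex}}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:all}]
Assume \eqref{ap}. The absolutely continuous part of $\rho_N$ has density $df^{-2}p(x/d)$, which tends to $r$ in measure. Fix $R$, and let $u_N$ be the minimum of this density and $r1_{[-R,R]}$. Then $u_N$, and hence $F_T*u_N$, converges to $r1_{[-R,R]}$ in $L_1$. Since $r_N\ge F_T*u_N$, condition (b) of Lemma \ref{l:spec} holds, and Theorem \ref{t:main} gives \eqref{sharp}.

If \eqref{ap} fails, there are $\eps>0$ and $a_k\searrow0$ such that $|p/p_*-1|>\eps$ on a subset of $[\eps a_k,a_k]$ of measure greater than $\eps a_k$. Since $p_N\to p$ a.e., we can choose increasing integers $N_k\ge k/a_k$ such that the same is true with $p_{N_k}$ in place of $p$. For $N_k\le N<N_{k+1}$, put $d_N:=1/a_k$ and $f_N^2:=a_k^{-2H}\ell(a_k)$. This boundary is admissible, and $|q_{N_k}-1|>\eps$ on a subset of $[\eps,1]$ of measure greater than $\eps$. By Theorem \ref{t:main}, \eqref{sharp} fails.
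\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
We have $v(n)/n=2\pi p_n(0)=1+\frac12\int F(y)\cos(n/y)\dd y+o(1)$. This tends to $1$ by the Riemann--Lebesgue lemma in the variable $1/y$. Thus $H=1/2$, $\kappa_H=\pi^2/8$ and $p_*=1/2\pi$, and we may take $d=f^2$. For fixed $x>0$,
\[
 q_N(x)=1+\frac12\int F(y)\cos\frac d{x-y/T}\,\dd y+o(1).
\]
The substitution $z=y/(1-y/(xT))$ turns the phase into $d/x+zd/(x^2T)$, and it tends to the identity in $C^1$ on bounded intervals. Using the Fourier transform of $F$, we obtain
\[
 q_N(x)=1+\frac12\Big(1-\frac{f_N^4}{Nx^2}\Big)_+\cos\frac{f_N^2}x+o(1).
\]
This tends to $1$ in measure if and only if $f_N^4/N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{t:zero}}

\subsection{Preliminaries}

The dilation argument in part (i) of the next lemma also appears in \cite{FFM}.

\begin{lem}\label{l:rank}
For each $n$, let $Y_0=0,Y_1,\dots,Y_n$ be a centered Gaussian vector whose increments have covariance matrix $\Gamma$.
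\begin{itemize}
\item[(i)] If $\tr\Gamma=O(n)$ and $\tr\min(\Gamma,1)=o(n)$, then $\ln\P\{\max_k|Y_k|\le\delta\}=o(n)$ for every $\delta>0$.
\item[(ii)] If $\Gamma\ge\Gamma'\ge0$ for a real matrix $\Gamma'$ with $\tr\Gamma'\ge\beta n$ and $\tr\Gamma'^2\le C_1n$, then $\ln\P\{\max_k|Y_k|\le1\}\le-c_2n$, where $c_2=c_2(\beta,C_1)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Split $\Gamma$ according to whether its eigenvalues are at most $1$ or larger. Then $Y=Y'+Y''$ with independent terms. The increments of $Y'$ have total variance $o(n)$, and $Y''$ is a linear image of a standard Gaussian vector of dimension $m=o(n)$. Lemma \ref{l:chain} gives the claim for $Y'$. Dilating a subset of $\R^m$ by $a>1$ multiplies its standard Gaussian measure by at most $a^m$. Hence
\[
 \P\{\max_k|Y_k''|\le\delta\}\ge a^{-m}\,\P\{\max_k|Y_k''|\le a\delta\}\ge e^{-o(n)-n\omega(C/(a\delta))}.
\]
Since $a$ is arbitrary, the claim holds for $Y''$, and therefore for $Y$.

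(ii) Let $\eta$ be centered Gaussian with covariance $\Gamma'$. By Anderson's inequality, the probability is at most $\P\{\max_j|\eta_j|\le2\}$. Conditioning on $m$ coordinates subtracts from $\Gamma'$ a matrix $E$ of rank at most $m$ with $0\le E\le\Gamma'$. Thus $\tr E\le(mC_1n)^{1/2}$. As long as $m\le\beta^2n/(4C_1)$, some further coordinate therefore has conditional variance at least $\beta/2$. Choosing coordinates successively and using Anderson's inequality at each step, we get
\[
 \P\{\max_j|\eta_j|\le2\}\le\P\{\sqrt{\beta/2}\,|\NN|\le2\}^{\beta^2n/(4C_1)}.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

Let $q_N\to0$ in measure, and fix $h$. By \eqref{tight}, the measures $g_N\dd x$ are tight. With \eqref{comm}, this gives $\int_\R\min(g_N,1)\to0$. This integral dominates the right side of \eqref{diag2} for $\nu=\nu_N$. Lemma \ref{l:rank}(i) now yields $P_N(h,1/2)=e^{-o(T)}$. Letting $h\to0$ in \eqref{disc}, we get $\ln P_N=o(T)$.

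Conversely, suppose that $q_N$ does not tend to $0$ in measure, and take $h=1$. Since $G[\nu_N]\ge g_N$ and $\varphi>0$ a.e., \eqref{comm} provides $\beta>0$ and a subsequence along which
\[
 \int_{-\pi}^\pi\min(G[\nu_N],1)\ge2\beta .
\]
Reduce $\nu_N$ modulo $2\pi$ to a measure on the circle, of mass at most $2$. Then $G$ is convolution with the periodic Fej\'er kernel, which is bounded by $Cn/(1+n^2x^2)$ for $|x|\le\pi$.

Cut the circle into $n$ equal arcs, and let $\Lambda>1$. Let $\nu'$ be the restriction of $\nu_N$ to the arcs of mass at most $\Lambda^2/n$, so that $G[\nu']\le C\Lambda^2$. There are at most $2n/\Lambda^2$ other arcs. Their $\Lambda/n$-neighborhood has length at most $C/\Lambda$, and the integral of $G[\nu_N-\nu']$ outside this neighborhood is at most $C/\Lambda$. For a large fixed $\Lambda$ we conclude that $\|\nu'\|_1=\int G[\nu']\ge\beta$.

Averaging $\nu'$ with its reflection preserves these two bounds and the inequality $\nu'\le\nu_N$. The matrix $\Gamma':=\TT(\nu')\le\Gamma_N$ is then real, and
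\[
 \tr\Gamma'\ge\beta n,\qquad\tr\Gamma'^2=2\pi n\int G[\nu']\,\dd\nu'\le C\Lambda^2n .
\]
By Lemma \ref{l:rank}(ii), $\ln P_N\le-c_2n$ along the subsequence. Hence $\ln P_N$ is not $o(T)$.

\section{Proof of Theorem \ref{t:const}}\label{s:constproof}

Anderson's inequality gives $\CC_{\mu+\nu}\le\CC_\mu$. If $\nu$ is singular, its Fej\'er means tend to zero a.e. Then \eqref{diag2}, with $h=1$ and $n=N$, and Lemma \ref{l:rank}(i) show that $\CC_\nu\equiv0$. By independence, $\CC_{\mu+\nu}(f)\ge\CC_\mu(f-\delta)+\CC_\nu(\delta)$. Letting $\delta\to0$ proves the first assertion.

Now let $\nu$ have a nonzero absolutely continuous part. By scaling and Anderson's inequality, we may assume that $f=1$ and that $\nu\ne0$ has a bounded density. Let $\Sigma^\mu$ and $\Sigma^\nu$ be the covariances of $(S_n)_{n\le N}$ for the two measures. We apply Section \ref{s:contact} to the positive definite matrices $\Sigma_t:=\Sigma^\mu+t\Sigma^\nu$, $t\in[1/2,1]$. The constants below do not depend on $t$ or $N$.

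As $\alpha\to\infty$, the function $\Psi(a)$ of Lemma \ref{l:royen} tends to $\ln\P_t\{\max_{n\le N}|S_n|\le a\}$, where $\P_t$ corresponds to $\Sigma_t$. For $a=1$ this limit is at most $-c_2N$, by Lemma \ref{l:rank}(ii) with $\Gamma'$ the covariance of the summands under $\nu/2$. For a large fixed $a$ it is at least $-c_2N/2$, by Lemma \ref{l:chain}. By concavity, $\Q_t[|J|]\ge\Psi'(1)\ge(\Psi(a)-\Psi(1))/(a-1)$. Thus, for some $\eta>0$,
\[
 \liminf_{\alpha\to\infty}\Q_t[|J|]\ge2\eta N .
\]

Consider the gaps between consecutive points of $J\cup\{0\}$. The number $m$ of gaps of length at most $1/\eta$ satisfies $m\ge|J|-\eta N$. If $m\ge1$, let $\Pi$ map $(S_n)_{n\in J}$ to the increments over these gaps, and put $A:=\Pi\Sigma_{t,J}\Pi^\top$ and $B:=\Pi\Sigma^\nu_J\Pi^\top$. The gaps are short and do not overlap, and $\nu$ has a bounded density. Hence $\tr A\le Cm$, $\tr B\ge m/C$ and $B\le CI$. Using $\Pi^\top A^{-1}\Pi\le\Sigma_{t,J}^{-1}$ and the Cauchy--Schwarz inequality, we obtain
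\[
 \partial_t\ln\det\Sigma_{t,J}=\tr(\Sigma_{t,J}^{-1}\Sigma_J^\nu)\ge\tr(A^{-1}B)\ge\frac{(\tr B^{1/2})^2}{\tr A}\ge c_3m
\]
with $c_3>0$. For $m=0$ the resulting bound is trivial. Integrate the formula of Lemma \ref{l:royen}(ii) over $[1/2,1]$, let $\alpha\to\infty$ using Fatou's lemma, and then let $N\to\infty$. This gives
\[
 \CC_{\mu+\nu}(1)\le\CC_{\mu+\nu/2}(1)-c_3\eta/4<\CC_\mu(1),
\]
and the theorem is proved.

\begin{rem}
Theorems \ref{t:main} and \ref{t:zero} characterize the two endpoints of the range $[0,\kappa_H]$ of possible constants. They do not give the value of the constant in between, for instance in Example \ref{ex} with $f_N=N^{1/4}$. We leave this question open.
\end{rem}

\end{document}
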